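\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[mathscr]{euscript}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\ms}[1]{{\mathscr #1}}
\newcommand{\mf}[1]{{\mathfrak #1}}
\newcommand{\mb}[1]{{\mathbf #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\renewcommand{\Cap}{{\rm cap}}
\newcommand{\Var}{{\rm Var}}
\newcommand{\Ent}{{\rm Ent}}

\begin{document}

\title[Universality of tunneling]{Universality of tunneling in short
range spin systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Glauber dynamics of any system of $N$ spins with
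bounded degree and bounded couplings is, up to bounded factors, the
metastable dynamics of a finite range system at fixed temperature in
a box of $\bb Z^d$, $d\ge 2$, of side $O(N^{1/(d-1)})$. The lattice
system has $2^N$ wells and no other slow mode. The weights of the
wells are asymptotically the prescribed ones. All capacities and all
$2^N$ small eigenvalues are the prescribed ones up to a constant. The
order of the side is optimal.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec0}

The mathematical theory of metastability seeks to replace a large
Markov process by a smaller one, which records only the well the
process is in. The pathwise approach of Cassandro, Galves, Olivieri
and Vares \cite{cgov} explained why the jumps between wells are
unpredictable. Bovier, Eckhoff, Gayrard and Klein \cite{begk} related
the wells to capacities and to the small eigenvalues of the
generator. Beltr\'an and Landim \cite{bl} made the reduced chain the
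object of the definition, under the name of tunneling, and gave
conditions for it in terms of the measures and the capacities of the
wells. This point of view was developed in \cite{bl2, lms}.

These works start from a model and compute its reduced chain. This
article is about the converse question: \emph{which reduced chains
can a short range system produce at fixed temperature, and how large
must the system be?} Systems on expander graphs may have
exponentially many wells, separated by barriers of the order of the
number of spins. On $\bb Z^d$, nucleation limits both the number of
wells and their lifetimes. How much of the mean field picture
survives in finite dimension is an old question in the theory of
glasses \cite{bk, fr, mos}.

We show that, for systems of bounded degree, all of it can survive.
Take any system of $N$ spins with bounded couplings, in which each
spin interacts with a bounded number of others, arbitrarily located.
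We construct a Hamiltonian with bounded range and bounded couplings,
in a box whose \emph{surface} is of order $N$, with the following
properties.

\begin{enumerate}
\item It has one well for each configuration of the given system, and
  the wells have asymptotically the given Gibbs weights.
\item After a single change of time scale, its $2^N$ lowest
  eigenvalues and the capacities between all unions of wells are
  those of the given system, up to a constant factor. The rest of the
  spectrum lies far above.
\item In equilibrium, the sequence of wells visited is asymptotically
  a Markov chain.
\end{enumerate}

The second property holds at all time scales, including those
exponentially large in $N$. A box of smaller order does not suffice.
As a consequence, we find the largest number of metastable states of
lifetime $\theta$ which fit in a volume $L^d$. Its logarithm is of
order $L^d/(\log\theta)^{1/(d-1)}$, a relation of Adam--Gibbs type
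\cite{ag, fr}.

There are two lines of earlier work close to this one. De las Cuevas
and Cubitt \cite{dc} proved that the planar Ising model with fields
reproduces, in its low energy sector, the spectrum and the partition
function of any spin system. That theorem is static, the overhead is
polynomial, and the couplings are allowed to grow. In coding theory,
Lin, Wills and Hsieh \cite{lwh}, see also Baspin \cite{ba1}, embedded
good linear codes in $\bb Z^d$ by subdividing their edges. They
obtained optimal \emph{energy} barriers, and asked for embeddings of
systems other than codes. At fixed temperature, however, an energy
barrier may be erased by entropy \cite{ba2, ylpk}. Thermally stable
memories in low dimension, including almost optimal quantum ones,
were obtained recently \cite{bdl, yu}. A memory needs only lower
bounds on some barriers. Here every barrier of an arbitrary system
has to be reproduced up to an additive constant, and no new one may
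be created.

The main difficulty is to carry of the order of $L^{d-1}$ independent
bits across a box of side $L$. For this we use Elias' product of
parity codes \cite{el}, with a multiscale analysis in the manner of
G\'acs \cite{ga}. Towers of codes whose rates tend to one have also
been used in fault tolerant computation \cite{yk, gb}. This makes
errors unlikely in the absence of load. The simulated Hamiltonian may
however reward errors by an energy of order $N$. To overcome this we
adapt the argument by which Lebowitz and Pfister \cite{lp} deduce a
positive surface tension from a positive magnetization.

The result has limitations. The Hamiltonians we construct are not
translation invariant and contain products of more than two spins.
The Dirichlet form of the reduced chain is identified only up to a
bounded factor.

Section \ref{sec1} contains the definitions and the statements, and
Section \ref{sec2} three examples. The pieces of the construction are
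built in Sections \ref{sec3} and \ref{sec4} and assembled in Section
\ref{sec5}. Two elementary Poincar\'e inequalities, used throughout,
are proved in Section \ref{sec6}.

\section{Notation and Results}
\label{sec1}

A \emph{spin system} on a finite set $V$ is a probability measure on
$\{-1,1\}^V$ of the form
\begin{equation*}
\mu(\eta) \;=\; \frac 1Z \exp\Big\{ \sum_{A\in\mc A} J_A\, \eta_A
\Big\}\;, \qquad \eta_A \;=\; \prod_{x\in A}\eta_x\;,
\end{equation*}
where $\mc A$ is a family of nonempty subsets of $V$. We call
$\eta_A$ a \emph{term} and $J_A$ its \emph{coupling}. The temperature
is absorbed in the couplings.

\begin{definition}
A spin system belongs to the class $\mf B(q,K)$ if $|J_A|\le K$ and
$|A|\le q$ for all $A\in\mc A$, and each site lies in at most $q$ sets
of $\mc A$. It belongs to the class $\mf L_d(r,K)$, and has side $L$,
if $V=\{1,\dots,L\}^d$, $|J_A|\le K$, and all sets of $\mc A$ have
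diameter at most $r$.
\end{definition}

Let $\eta^x$ be the configuration $\eta$ with the spin at $x$
flipped, and let $\nabla_x f(\eta) = f(\eta^x)-f(\eta)$. In the
Glauber dynamics $\{\eta_t\}$, the spin at $x$ flips at rate
$\mu(\eta^x)/\{\mu(\eta)+\mu(\eta^x)\}$. Denote by $D_\mu$ its
Dirichlet form and by $0=\lambda_1(\mu)<\lambda_2(\mu)\le\cdots$ the
eigenvalues of minus its generator. For disjoint sets of
configurations $\ms A$, $\ms B$, the capacity $\Cap_\mu(\ms A,\ms B)$
is the infimum of $D_\mu(f)$ over the functions equal to $1$ on $\ms
A$ and to $0$ on $\ms B$.

Within each of the two classes, $D_\mu$ is bounded above and below by
constant multiples of
\begin{equation*}
\mc D_\mu(f) \;=\; \sum_{x\in V}\mu\big[(\nabla_x f)^2\big]\;.
\end{equation*}
We work with $\mc D_\mu$, and omit the index when the measure is
clear. The \emph{Poincar\'e constant} of $\mu$ is the least $\tau$
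such that $\Var_\mu f\le \tau\,\mc D_\mu(f)$ for all $f$.

\subsection{Universality}

Let $S_N=\{-1,1\}^N$. Given disjoint sets $\ms E^\sigma_N$,
$\sigma\in S_N$, and $\ms A\subseteq S_N$, write $\ms E_N(\ms A) =
\bigcup_{\sigma\in\ms A}\ms E^\sigma_N$ and $\ms E_N=\ms E_N(S_N)$.

\begin{theorem}
\label{main}
Fix $d\ge 2$, $q\ge 1$ and $K>0$. There exist positive constants $r$,
$K'$, $C$, $\gamma$ with the following property. For each $N$, let
$\pi_N$ be a spin system on $\{1,\dots,N\}$ in the class $\mf
B(q,K)$. Then, for $N$ large, there exist a system $\mu_N$ in $\mf
L_d(r,K')$ of side
\begin{equation*}
L_N \;\le\; C\, N^{1/(d-1)}\;,
\end{equation*}
a map $\Psi_N$ from its configurations to $S_N$, sets $\ms
E^\sigma_N\subseteq\Psi_N^{-1}(\sigma)$, and a time scale $1\le
\theta_N\le e^{\sqrt N}$, such that the following statements hold.
Here $a\asymp b$ means $C^{-1}b\le a\le Cb$.

\begin{enumerate}
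\item[({\bf U1})] Uniformly in $\sigma\in S_N$, both $\mu_N(\ms
  E^\sigma_N)$ and $\mu_N(\Psi_N=\sigma)$ are equal to
  $(1+o(1))\,\pi_N(\sigma)$.

\item[({\bf U2})] For all $1\le k\le 2^N$,
\begin{equation*}
\theta_N\,\lambda_k(\mu_N)\;\asymp\;\lambda_k(\pi_N)\;,
\qquad\text{while}\qquad
\theta_N\,\lambda_{2^N+1}(\mu_N)\;\ge\; e^{N^\gamma}\;.
\end{equation*}

\item[({\bf U3})] For all disjoint nonempty subsets $\ms A$, $\ms B$
  of $S_N$,
\begin{equation*}
\theta_N\,\Cap_{\mu_N}\big(\ms E_N(\ms A),\ms E_N(\ms B)\big)
\;\asymp\;\Cap_{\pi_N}(\ms A,\ms B)\;.
\end{equation*}

\item[({\bf U4})] Let $e^{-N^\gamma}\le s/\theta_N\le 1/N$ and let
  $Y_j=\Psi_N(\eta_{js})$, where $\{\eta_t\}$ is the stationary
  Glauber dynamics of $\mu_N$. The law of $(Y_j:0\le j\le
  e^{N^\gamma})$ is within $o(1)$, in total variation, of the law of
  the stationary Markov chain whose first two states are distributed
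  as $(Y_0,Y_1)$. Moreover, for all $F:S_N\to\bb R$,
\begin{equation*}
\mb E\big[\{F(Y_1)-F(Y_0)\}^2\big]\;\asymp\;
\frac s{\theta_N}\, D_{\pi_N}(F)\;.
\end{equation*}
\end{enumerate}
\end{theorem}

By ({\bf U1}), the complement of the wells has vanishing measure. In
\cite{bl}, the mean rate at which a well is left is its capacity to
the other wells divided by its measure. By ({\bf U1}) and ({\bf U3}),
this rate is comparable to the holding rate of $\sigma$ divided by
$\theta_N$, however small $\pi_N(\sigma)$ may be. The second part of
({\bf U2}) says that no further slow mode is hidden inside the wells
or between them.

\subsection{The number of metastable states}

In the spirit of \cite{bk}, we count the metastable states of
lifetime $\theta$ by
\begin{equation*}
\mc N_\mu(\theta)\;=\;\#\{k:\lambda_k(\mu)<1/\theta\}\;.
\end{equation*}
The first bound below is classical. The second one is a standard
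block argument, close to those of \cite{mos, bpt}.

\begin{proposition}
\label{upper}
Let $d\ge 2$. There is $C=C(d,r,K)$ such that, for every system $\mu$
in $\mf L_d(r,K)$ of side $L$ and every $\theta>1$,
\begin{equation*}
\lambda_2(\mu)\;\ge\; e^{-CL^{d-1}}\;,\qquad
\log\mc N_\mu(\theta)\;\le\;\frac{C\,L^d}{(\log\theta)^{1/(d-1)}}\;\cdot
\end{equation*}
\end{proposition}

In Example \ref{ex2}, $\lambda_2(\pi_N)\le e^{-2N}$. Therefore, ({\bf
U2}) with $\theta_N\ge 1$ forces $L_N^{d-1}\ge cN$, and \emph{the
side in Theorem \ref{main} is optimal up to a constant}. In turn, the
theorem shows that the second bound is sharp.

\begin{corollary}
\label{cor}
For each $d\ge 2$ there are positive $r$, $K$, $c$ such that, for $L$
large and $L^d\le\theta\le e^{cL^{d-1}}$, some system $\mu$ in $\mf
L_d(r,K)$ of side $L$ satisfies
\begin{equation*}
\log\mc N_\mu(\theta)\;\ge\;\frac{c\,L^d}{(\log\theta)^{1/(d-1)}}\;\cdot
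\end{equation*}
\end{corollary}

\section{Some examples}
\label{sec2}

The first example explains why the obvious construction fails.

\begin{example}
\label{ex1}
Join two spins at distance $L$ by a chain of $L$ bonds of coupling
$\beta$.
\end{example}

Their correlation is $(\tanh\beta)^L$. The chain transmits the
energy of the interaction, but not its free energy, unless $\beta$ is
of order $\log L$. A strip of width of order $\log L$ works with
bounded couplings, but only $L^{d-1}/\log L$ such strips cross a box.
To reach the optimal side, the chains have to share their protection.
\qed

\begin{example}
\label{ex2}
There are $q$ and $\alpha>0$ such that, for $N$ even and large, there
is a family $\mc A$ of at most $N/2$ subsets of $\{1,\dots,N\}$, with
sizes and degrees at most $q$, for which every set of $j\le 3\alpha
N$ sites meets at least $j$ members of $\mc A$ in exactly one site
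\cite{ss}. Let $\pi_N$ have all couplings equal to $2/\alpha$.
\end{example}

There are at least $2^{N/2}$ ground states, at mutual Hamming
distance larger than $3\alpha N$. The balls of radius $\lfloor\alpha
N\rfloor$ around them are disjoint and not adjacent. On the boundary
of such a ball $B$ at least $\lfloor\alpha N\rfloor$ terms are
negative. Hence, $D_{\pi_N}(\mb 1_B)\le N2^Ne^{-4\lfloor\alpha
N\rfloor/\alpha}\,\pi_N(B)$, and by the min-max principle
\begin{equation}
\label{code}
\lambda_k(\pi_N)\;\le\; e^{-2N}\quad\text{for } k\le 2^{N/2}\;.
\end{equation}
Theorem \ref{main} then gives a lattice system of side $L$ with
$e^{cL^{d-1}}$ states of lifetime $e^{cL^{d-1}}$. \qed

\begin{example}
Let $\pi_N$ be an Ising model, or a spin glass with bounded
couplings, on a regular graph of fixed degree or on a torus of any
fixed dimension.
\end{example}

Whatever the hierarchy of relaxation times of $\pi_N$ may be, there
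is a planar system of finite range with the same hierarchy. The
construction uses no information on it. \qed

\section{Cables}
\label{sec3}

In Sections \ref{sec3} and \ref{sec4}, $u$ is a large power of two
and $L=u^{50}$. The letters $c$, $C$ stand for positive constants
which depend only on $d$, $q$, $K$. We construct here a bundle of
chains which protect one another at bounded cost per chain.

\subsection{The ribbon}

Let $w_0=\ell_0=1$ and, for $j\ge1$,
\begin{equation*}
M_j=2^{j+6}\;,\qquad w_j=M_j\,w_{j-1}\;,\qquad
\ell_j=M_j\,w_j\,\ell_{j-1}\;.
\end{equation*}
Let $n$ be the least integer with $2^n\ge(\log L)^2$, and set
$w=w_n$. Since $\log\ell_n=O(n^3)$, we have $w\le\ell_n\le u$.

The \emph{ribbon} is the rectangle $\{0,\dots,w-1\}\times
\{0,\dots,(2d+2)L-1\}$, with three spins $y_z$, $v_z$, $v'_z$ at each
site $z$. A \emph{line} is the set of sites with a given first
coordinate $x$. The $j$-th \emph{digit} of the line is $\lfloor
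x/w_{j-1}\rfloor \bmod M_j$. The line is \emph{$j$-active} if its
$i$-th digit is smaller than $M_i-2$ for all $i\le j$. It is
\emph{main} if its $i$-th digit is smaller than $M_i-3$ for all $i\le
n$. There are at least $w/2$ main lines.

For $0\le j\le n$, partition the ribbon into rectangles of width
$w_j$ and height $\ell_j$, called \emph{$j$-tiles}. For $j\ge 1$, a
$j$-tile is an array of $(j-1)$-tiles, its \emph{subtiles}, with
$M_j$ columns and $M_jw_j$ rows, numbered from $0$. Row number $\rho$
is a \emph{check row} if $\rho\equiv2 \pmod{M_j}$, and its
\emph{index} is then $\lfloor\rho/M_j\rfloor\bmod w_{j-1}$. In a check
row, the first $M_j-2$ subtiles are \emph{reserved}. All other
subtiles are \emph{free}.

The \emph{sheet} of a $0$-tile is its site. The sheet of a $j$-tile
is the union of the sheets of its free subtiles. Note that the sheets
of distinct reserved tiles, of the same level or not, are disjoint.

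The ribbon has three kinds of terms.
\begin{enumerate}
\item[(T1)] The terms $y_zy_{z'}$, for consecutive sites $z$, $z'$ of
  a line.
\item[(T2)] For two adjacent free subtiles of a tile, the terms
  $v_zv_{z'}$ and the terms $v'_zv'_{z'}$, where $z$, $z'$ are nearest
  neighbors, one in each of the two sheets.
\item[(T3)] For a check row of index $i$, with reserved subtiles
  $T_1,\dots,T_M$:
  \begin{itemize}
  \item for each $m$, the terms $y_zv_z$, for $z$ in the sheet of
    $T_m$ and on its line number $i$;
  \item the terms $v_zv'_z$, for $z$ in the sheet of $T_1$ and on its
    leftmost line;
  \item for each $m\ge2$, the terms $v'_zv'_{z'}v_{z'}$, for nearest
    neighbors $z$, $z'$ in the sheets of $T_{m-1}$, $T_m$,
    respectively;
  \item the terms $v'_z$, for $z$ in the sheet of $T_M$ and on its
    leftmost line.
  \end{itemize}
\end{enumerate}
Thus, in a check row, $v$ reads one line in each subtile, $v'$
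accumulates the product of the readings, and this product is required
to be $1$. Each spin belongs to a bounded number of terms, uniformly
in $n$.

The terms (T2) and (T3) were listed in families, which we call
\emph{bundles}. A bundle created in a $j$-tile has \emph{level}
$j$. It has at most one term at each point of a segment, whose length
is $w_{j-1}$ or $\ell_{j-1}$.

\begin{lemma}
\label{symm}
For any choice of signs on the main lines, there is a configuration
in which all terms are equal to $1$ and $y$ takes the chosen value on
each main line.
\end{lemma}

\begin{proof}
Extend the signs to the $n$-active lines, one digit after the other,
so that the product over the $M_j-2$ values of the $j$-th digit is
$1$, for each $j$ and each choice of the other digits. Set $y=1$ on
the remaining lines. In each check row the product of the lines read
is then $1$. On the sheet of $T_m$ let $v$ be the value read, and let
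$v'$ be the product of the values read in $T_1,\dots,T_m$. Elsewhere
set $v=v'=1$. The two sites of a term (T2) lie in the sheet of one
tile, hence in the sheet of the same reserved tile or of none. All
terms are therefore equal to $1$.
\end{proof}

\subsection{A percolation estimate}

Declare each term \emph{closed} with probability $\epsilon$ and
\emph{open} otherwise, independently. A relation between spins is
\emph{forced} if it holds in every configuration in which all open
terms are equal to $1$. A \emph{$j$-window} is the union of two
vertically consecutive $j$-tiles.

\begin{lemma}
\label{perco}
If $\epsilon$ is smaller than an absolute constant, one can define
for each $n$-window $W$ an event, called $W$ is good, and for each
main line a random set of its sites in $W$, called the core. They
depend only on the terms inside $W$, and satisfy the following.
\begin{enumerate}
\item[(a)] $W$ is good with probability at least $1-e^{-2^n}$.
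\item[(b)] If $W$ is good, the core contains at least $31/32$ of the
  sites of the line in $W$, and $y$ is forced to be constant on it.
\item[(c)] For each site of the line in $W$, with probability at
  least $9/10$ the window is good and the site is in the core.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\delta_j=\sum_{1\le i\le j}2/M_i\le1/32$. A bundle is good if
its number of closed terms is at most a quarter of the length of its
segment. Bad means not good.

\smallskip\noindent\emph{Tiles.} All $0$-tiles are good. A $j$-tile
is good if, among its free subtiles and its bundles (T2) of level
$j$, at most one is bad. This depends only on the terms (T2) inside
its sheet. We claim that the sheet of a good $j$-tile has a subset,
its core, on which each of $v$ and $v'$ is forced to be constant, and
which contains a fraction at least $1-\delta_j$ of each line of the
tile and of its top and bottom sides.

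This is clear for $j=0$. For $j\ge 1$, the free subtiles form blocks
of at least two full rows, joined by bridges of width two. Their
adjacency graph stays connected if one vertex or one edge is removed.
Since $2\delta_{j-1}+1/4<1$, a good bundle between two good subtiles
has an open term joining their cores. We may thus take as core the
union of the cores of the good free subtiles. Along a line, or along
the top or bottom side, the proportion of subtiles which are reserved
or bad is at most $2/M_j$. This proves the claim.

\smallskip\noindent\emph{Windows.} A $0$-window is good if its term
(T1) is open. The \emph{parts} of a $j$-window are the
$(j-1)$-windows it contains, the reserved subtiles of its two tiles,
and their bundles (T3) of level $j$. Two parts depend on disjoint
sets of terms, unless they are overlapping windows. The $j$-window is
good if it has at most one bad part, or exactly two which are
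overlapping windows. A bad window thus has two bad parts which depend
on disjoint sets of terms.

We claim that, in a good $j$-window, each $j$-active line has a core
of density at least $1-\delta_j$ on which $y$ is forced to be
constant. This is clear for $j=0$. Let $j\ge 1$, and consider the
column of subtiles which contains the line. If two overlapping
$(j-1)$-windows of this column are good, each of their cores covers a
fraction $1-2\delta_{j-1}$ of the line in the common subtile, and so
the cores meet. Hence $y$ is forced to be constant on the union of
the cores along any run of consecutive good windows. If the column
has no bad window, this union is the required core.

Otherwise, all parts other than one or two overlapping windows of
this column are good. The column has at most two maximal runs, which
cover all but at most two of the $2M_jw_j$ rows. Let $i$ be the
position of our line within the column. In each of the other columns
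among the first $M_j-2$, line number $i$ has a single forced value.
Call $Y$ the product of these values.

Consider a check row of index $i$ covered by a run. Since
$3\delta_{j-1}+1/4<1$, each of its bundles has an open term whose
sites all lie in the relevant cores. These terms force the value of
our line on the run to be $Y$. Any $w_j$ consecutive rows contain a
check row of index $i$. Take as core the union of the cores of the
runs which cover at least $w_j$ rows. At most one run is discarded,
and each remaining run is a disjoint union of windows up to one row.
The density lost is at most $(w_j+4)/(2M_jw_j)\le 2/M_j$. This proves
the claim, and (b).

\smallskip\noindent\emph{Probabilities.} A bundle of level $j+1$ is
bad with probability at most $(2\epsilon^{1/4})^{2^j}$. Let $p_j$ be
the largest probability that a $j$-tile, a $j$-window or a bundle of
level $j+1$ is bad. A $j$-window contains at most $Q_j=2^{Cj^2}$
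subtiles, $(j-1)$-windows and bundles of level $j$, with $C$
absolute. Therefore,
\begin{equation*}
p_0\le2\epsilon^{1/4}\;,\qquad
p_j\;\le\;\max\big\{(Q_jp_{j-1})^2,\ (2\epsilon^{1/4})^{2^j}\big\}\;.
\end{equation*}
Since $\sum_j2^{-j}\log Q_j<\infty$, it follows that $p_j\le
(C\epsilon^{1/4})^{2^j}$, which gives (a).

For (c), choose windows $W_0\subset\dots\subset W_n=W$, one of each
level, containing the site. If $W_0$ is good and no $W_j$ has a bad
part, the site lies in all their cores. This fails with probability
at most $\epsilon+\sum_{j\ge1}Q_jp_{j-1}$, which is less than $1/10$
for small $\epsilon$.
\end{proof}

\subsection{The ribbon under load}

Choose $w/2$ main lines, labelled by $e$. For each of them add two
spins $a_e$, $b_e$, its \emph{terminals}. Join each terminal, by
terms $a_ey_z$ or $b_ey_z$, to $u$ sites $z$ of its line at mutual
distance at least $4u$. Give all terms the same coupling $\beta$. The
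resulting system is a \emph{cable}. Its terminals have unbounded
degree, a defect which is repaired in the next section.

By Lemma \ref{symm}, the partition function of the cable with fixed
terminals depends only on the products $c_e=a_eb_e$. Denote it by
$Z_\beta(c)$. Let $|c|$ be the number of negative coordinates of $c$,
and let $\mb 1=(1,\dots,1)$.

\begin{proposition}
\label{cable}
There is an absolute constant $\beta_0$ such that, for $u$ large and
all $\beta\ge\beta_0$,
\begin{equation*}
\sum_{c\ne\mb 1}e^{(\beta-\beta_0)|c|/2}\,
\frac{Z_\beta(c)}{Z_\beta(\mb 1)}\;\le\;L^{-d}\;.
\end{equation*}
\end{proposition}

\begin{proof}
Let first the terminals be free. We use the random cluster
representation \cite{es}. Write $e^{\beta\eta_A}$ as a multiple of
$1-p+p\,\mb 1\{\eta_A=1\}$, with $p=1-e^{-2\beta}$, and expand. This
produces a random set of open terms, given which the spins are
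uniformly distributed among the configurations in which all open
terms are $1$. Opening a term divides the number of such
configurations by $1$ or $2$. Hence the open set dominates an
independent one of density $p/(2-p)=\tanh\beta$. Choose $\beta_0$ so
that Lemma \ref{perco} applies with $\epsilon=1-\tanh\beta_0\le1/10$.

In the independent model, all $n$-windows are good except with
probability $CLe^{-(\log L)^2}$. The cores of consecutive windows
then meet, so that $y$ is forced to be constant on their union in
each main line. The $u$ sites joined to a terminal lie in disjoint
windows. By Lemma \ref{perco}(c), except with probability $5^{-u}$,
one of them is in a core and is joined to the terminal by an open
term.

Being forced is an increasing event. Thus, for $\beta\ge\beta_0$,
we have $c=\mb 1$ with probability at least $1-L^{-d}/2$. Since the
law of $c$ is proportional to $Z_\beta$, this proves the proposition
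for $\beta=\beta_0$. We also obtain $\<a_ey_z\>\ge1/2$ for every site
$z$ of line $e$.

Now fix $c$. Denote by $\<\cdot\>$ the expectation with $a=b=\mb 1$,
and by $\<\cdot\>'$ the one with $a=\mb 1$, $b=c$. Let
$m_z=\<y_z\>$ and $m'_z=\<y_z\>'$. By Griffiths' second inequality,
$m_z\ge1/2$ on the chosen lines. The couplings of the two systems
satisfy $|J'_A|\le J_A$. Hence, for any sets of spins $B$ and $B'$,
we have $|\<\eta_B\>'|\le\<\eta_B\>$ and Lebowitz' inequality
\cite{le}
\begin{equation}
\label{leb}
\<\eta_B\>-\<\eta_B\>'\;\ge\;\big|\<\eta_B\eta_{B'}\>\<\eta_{B'}\>'
-\<\eta_B\eta_{B'}\>'\<\eta_{B'}\>\big|\;.
\end{equation}
Indeed, let $\eta$, $\eta'$ be independent samples and
$\xi=\eta\eta'$. Given $\xi$, the law of $\eta$ is ferromagnetic. By
Griffiths' first inequality, $\eta_B(1\pm\xi_B)$ and
$\eta_B(1-\xi_B)(1\pm\xi_{B'})$ have nonnegative means, and these are
the two assertions.

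The derivative of $\log\{Z_\beta(\mb 1)/Z_\beta(c)\}$ in $\beta$ is
the sum, over all terms, of the difference between their expectations
in the two systems. Each difference is nonnegative. Suppose that
$c_e=-1$. Take a path $a_e,z_1,\dots,z_k,b_e$ along line $e$, and set
$r_i=m'_{z_i}/m_{z_i}$. By \eqref{leb}, the terms of this path
contribute at least
\begin{equation*}
m_{z_1}(1-r_1)+\sum_{i<k}m_{z_i}m_{z_{i+1}}|r_i-r_{i+1}|
+m_{z_k}(1+r_k)\;\ge\;\frac12\;\cdot
\end{equation*}
The paths of different lines are disjoint. The derivative is thus at
least $|c|/2$, and it remains to integrate from $\beta_0$ to $\beta$.
\end{proof}

\section{Cells and networks}
\label{sec4}

Let $m_*$ be the spontaneous magnetization of the nearest neighbor
Ising model on $\bb Z^2$ with coupling $\beta_1$. Fix
$\beta\ge\beta_0+4(K+1)$, and then $\beta_1$, large enough for Lemma
\ref{square} below to hold and for
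\begin{equation}
\label{param}
m_*^2>\tanh\beta\;,\qquad
(m_*^2\tanh\beta)^q\;\ge\;\frac{\tanh K}{\tanh(K+1)}\;\cdot
\end{equation}

\subsection{Hubs}

A \emph{square} is a copy of this Ising model on a square of side
$10u^{16}$, with free boundary conditions. It has at most $5u^{10}$
marked sites, called \emph{ports}, at distance at least $u^{11}$ from
each other and from the boundary, in the supremum norm. Seen from its
ports, a square acts as a single spin of large degree.

\begin{lemma}
\label{square}
For $\beta_1$ large, the probability that the spins at the ports take
given values $(\eta_z)$ is, uniformly in these values,
\begin{equation}
\label{star}
\big(1+O(e^{-u^{10}})\big)\,\frac12\sum_{\phi=\pm1}\ \prod_z
\frac{1+m_*\phi\,\eta_z}2\;\cdot
\end{equation}
\end{lemma}

\begin{proof}
Let $s=u^{11}$. The random cluster measure of the square dominates
bond percolation of density $\tanh\beta_1$. By Peierls' argument,
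except with probability $e^{-cs}$, no dual path of length $s/20$
crosses only closed edges. In this case each port is surrounded by an
open circuit in the annulus of radii $s/6$ and $s/3$ around it, and
all these circuits are in one cluster.

Condition on the outermost circuit in each annulus, on the edges
outside these circuits, and on the sign $\phi$ of their cluster,
which is symmetric. The interiors of the circuits are independent
Ising models with boundary condition $\phi$. At low temperature, the
magnetization at the center of a box with plus boundary condition
converges to $m_*$ exponentially fast in the side \cite[Section
5.7]{fv}. By monotonicity in the domain, each port has conditional
mean $\phi\,m_*+O(e^{-cs})$.

The law of the ports is therefore within $e^{-cs}$, in total
variation, of the mixture in \eqref{star}. That mixture gives
probability at least $e^{-Cu^{10}}$ to each configuration.
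\end{proof}

Consider a spin system with at most $u^C$ spins, bounded degree and
bounded couplings, which contains squares. Suppose that each square
enters the other terms only through its ports. The associated
\emph{star model} is obtained by replacing each square by its ports
and one new spin $\phi$, its \emph{hub}, with weight
$\prod_z(1+m_*\phi\,\eta_z)$.

By Lemma \ref{square}, the laws of the spins common to the two models
agree up to a factor $1+O(e^{-u^9})$. We add the hubs to the original
system, as auxiliary variables, by sampling them from their
conditional law given the ports. Expectation on this enlarged space
is denoted by $\mb E$.

\begin{lemma}
\label{hubs}
Suppose that, given the hubs, the star model has Poincar\'e constant
at most $e^{Cu^{16}}$. Let $p$ be the law of the hubs in the star
model. For every function $f$ of the original spins there is a
function $g$ of the hubs such that
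\begin{equation*}
\mb E[(f-g)^2]+\mc D_p(g)\;\le\;e^{Cu^{16}}\,\mc D(f)\;.
\end{equation*}
\end{lemma}

\begin{proof}
Given the common spins, the squares are independent. By Lemma
\ref{cut}, they have Poincar\'e constant at most $e^{Cu^{16}}$. Apply
Lemma \ref{red} to pass to a function of the common spins. Regard it
as a function on the star model, and apply Lemma \ref{red} again,
with $B=e^{Cu^{10}}$, to pass to a function of the hubs.
\end{proof}

\subsection{The cell}

Each spin of $\pi_N$ will be represented by a system with exactly two
deep wells, much deeper than anything else in the construction.

Place $u^8\times u^8$ squares in the plane, with centers on a grid of
mesh $7u^{16}$. Neighboring squares overlap in a band, but their
spins are distinct. In the middle of each band take an array of
$u^5\times u^5$ points of mesh $u^{11}$. At each of these points put
a port in both squares, and join the two ports by a term whose
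coupling $J$ is given by $m_*^2\tanh J=\tanh1$. Near the center of one
corner square put $q$ more ports $s_1,\dots,s_q$, the
\emph{contacts}. This spin system is the \emph{cell}. We denote it by
$\nu$, and its Poincar\'e constant by $\theta$.

\begin{proposition}
\label{cell}
We have $e^{u^{18}}\le\theta\le e^{Cu^{24}}$. There is a function $h$
on the cell, with values in $[-1,1]$, with the following properties.
Let $\Psi=1$ if $h\ge0$ and $\Psi=-1$ otherwise. Then
\begin{enumerate}
\item[(a)] $\mc D_\nu(h)\le4/\theta$ and $\nu(|h|\ne1)\le e^{-u}$;
\item[(b)] $\nu[\Var_\nu(f\,|\,\Psi)]\le e^{-u^{17}}\theta\,\mc
  D_\nu(f)$ for all $f$;
\item[(c)] the law of $(\Psi,s_1,\dots,s_q)$ is within $e^{-u}$, in
  total variation, of the law with weights
  $\frac12\prod_{j}\frac12(1+m_*\Psi s_j)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The upper bound on $\theta$ follows from Lemma \ref{cut}. Let
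$k=u^8$, an even number. In the star model the hubs form an Ising
model on the $k\times k$ grid, with law
\begin{equation*}
p(\phi)\;\propto\;\exp\{-2u^{10}\,e(\phi)\}\;,
\end{equation*}
where $e(\phi)$ is the number of edges whose ends disagree. In
particular, $\phi$ is constant except with probability
$e^{-u^{10}}$. Given the hubs, the ports split into independent sets
of at most two spins, so that Lemma \ref{hubs} applies.

\smallskip\noindent\emph{The barrier.} If $\sum\phi=0$, then
$e(\phi)\ge k$. To see this, join each ordered pair of hubs by a
horizontal and then a vertical segment. Each edge is used at most
$k^3/2$ times, and $k^4/2$ pairs have opposite signs. Thus
$p(\sum\phi=0)\le 2^{k^2}e^{-2u^{18}}$.

In the star model, let $G=\mb 1\{\sum\phi>0\}$, and let $f_0$ be its
conditional expectation given the ports. The hubs are independent
given the ports. Resample them one at a time. Each intermediate
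configuration has law $p$, and $G$ can change only if one of them has
sum zero. Hence the mean square of $G-f_0$ is at most
$(k^2+1)\,p(\sum\phi=0)$. The flip of a port does not affect $G$ and
changes the weight by a bounded factor. Therefore $\mc
D_\nu(f_0)\le e^{-2u^{18}+Cu^{16}}$, while $\Var_\nu f_0\ge1/8$. It
follows that
\begin{equation}
\label{theta}
\theta\;\ge\;\exp\{2u^{18}-Cu^{16}\}\;.
\end{equation}

\smallskip\noindent\emph{There is no third well.} Let $\chi(\phi)$ be
the majority sign in the first column of the grid, ties being decided
by its first hub. By spin flip symmetry, $\chi$ is symmetric. We
construct a path from $\phi$ to the constant configuration $\chi$
along which $e(\cdot)\le e(\phi)+k/2+1$.

First flip the minority hubs of the first column, each time choosing
one which has a neighbor of sign $\chi$ in the column. Each flip
increases $e$ by at most one. Then treat the other columns in order,
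flipping from bottom to top the hubs which differ from $\chi$. Such a
flip repairs the edge on its left and, except at the bottom, the edge
below it. Hence $e$ rises by at most one within a column. When the
column is completed, neither the horizontal nor the vertical
disagreements have increased.

The path has at most $k^2$ steps, and there are $2^{k^2}$ starting
points. By the Schwarz inequality, for any function $g$ of the hubs,
\begin{equation*}
p\big[\{g(\phi)-g(\chi\mb 1)\}^2\big]\;\le\;
k^2\,2^{k^2}e^{2u^{10}(k/2+1)}\,\mc D_p(g)\;.
\end{equation*}
By Lemma \ref{hubs}, for each $f$ there is thus $F:\{-1,1\}\to\bb R$
with
\begin{equation}
\label{two}
\mb E\big[\{f-F(\chi)\}^2\big]\;\le\;t\,\mc D_\nu(f)\;,\qquad
t=\exp\{u^{18}+Cu^{16}\}\;.
\end{equation}
By \eqref{theta}, $t/\theta\le e^{-u^{18}/2}$.

\smallskip\noindent\emph{Conclusion.} Let $\psi$ have mean $0$,
variance $1$ and $\mc D_\nu(\psi)=1/\theta$. Apply \eqref{two} to
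$\psi$. The mean of $F(\chi)$ is $O(\sqrt{t/\theta})$ and its
standard deviation is $1+O(\sqrt{t/\theta})$. Changing the sign of
$\psi$ if necessary, we get $\mb E[(\psi-\chi)^2]\le Ct/\theta$.

Let $h$ be $2\psi$ truncated at $\pm1$. Then $h=\chi$ except with
probability $Ct/\theta$. This gives (a). It gives (c) as well, since
all hubs are equal to $\chi$ except with probability $2e^{-u^{10}}$.
Finally, in \eqref{two} we have $\{F(1)-F(-1)\}^2\le C\theta\,\mc
D_\nu(f)$. Replacing $F(\chi)$ by $F(\Psi)$ therefore costs at most
$Ct\,\mc D_\nu(f)$, and (b) follows.
\end{proof}

\subsection{The network}

Let $\pi$ be a system in $\mf B(q,K)$ on $\{1,\dots,N\}$, with
couplings $J_A$, $A\in\mc A$. Adding terms with zero coupling, we may
suppose that each site lies in some $A$. A \emph{wire} is a pair
$e=(i,A)$ with $i\in A\in\mc A$. Take $N$ copies of the cell, and
assign to each wire $e=(i,A)$ its own contact $s_e$ of the $i$-th
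cell. Write $s_A=\prod_{i\in A}s_{(i,A)}$.

\begin{proposition}
\label{network}
Suppose that $L^{d-1}\ge4q^2N$. There is a system $\mu$ in $\mf
L_d(r,K')$ of side at most $CL$, where $r$ and $K'$ depend only on
$d$, $q$, $K$, which consists of the $N$ cells and of other spins,
called the network. The cells enter the remaining terms only through
their contacts. For any fixed configuration of the cells:
\begin{enumerate}
\item[(a)] the partition function of the network is, uniformly in
  this configuration,
\begin{equation*}
(1+o(1))\,Z_0\prod_{A\in\mc A}(1+t_A\,s_A)\;,\qquad
t_A=m_*^{-|A|}\tanh J_A\;,
\end{equation*}
where $Z_0$ is a constant;
\item[(b)] the conditional law of the network has Poincar\'e constant
  at most $e^{Cu^{16}}$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use two standard facts on routing \cite{lei}. First, a permutation
of a product of $k$ finite sets is a composition of $2k-1$
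permutations, each of which changes only one coordinate. This follows
by induction from K\"onig's edge coloring theorem. Second, a
permutation of $k$ points in a row can be performed in $k$ rounds of
disjoint transpositions of neighbors.

\smallskip\noindent\emph{Routing.} Call the last coordinate of $\bb
Z^d$ the height. Ribbons run upwards, with their width along the
first axis. At rest, a ribbon occupies a position in
\begin{equation*}
P\;=\;\{0,w,\dots,L-w\}\times\{0,\dots,L-1\}^{d-2}\;.
\end{equation*}
A \emph{slot} is a position together with one of the $w/2$ chosen
lines. Give each wire an initial and a final slot, so that the wires
with the same $i$ start in one position and the wires with the same
$A$ end in one position. This is possible because
$|P|\lfloor w/2q\rfloor\ge qN$. Fill the other slots with dummy
wires. This defines a permutation of the slots.

Call a permutation of the slots \emph{rigid} if it only permutes the
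positions, and \emph{short} if it moves each slot along the first
axis only, by at most $u^2$. We claim that any permutation is an
alternating composition of $R$ rigid and $R-1$ short ones, with
$R=R(d)$. Indeed, identify $P$ with a product of $50(d-1)$ sets
whose sizes are powers of two not exceeding $u$. The slots form a
product with one more factor. A permutation which changes only one
coordinate preserves a partition of the positions into groups whose
common size is a power of two not exceeding $u$. It becomes short if
it is conjugated by a rigid permutation which makes each group
consecutive along the first axis. The claim follows from the first
fact.

A rigid permutation can be performed within height $2dL$. By the
first fact, it is a composition of at most $2d$ permutations along
coordinate axes. Perform each one by transpositions of neighbors,
displacing the ribbons by one unit per unit of height. A round takes
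height $w$ along the first axis and height $1$ along the others, so
that each permutation takes height at most $L$. No point is covered
by more than two ribbons, and neighboring sites of a ribbon stay at
bounded distance.

Stack $R+1$ layers $\Lambda_0,\dots,\Lambda_R$ of height $L$,
separated by gaps of height $2dL$. For $1\le j\le R$, take $|P|$
ribbons which cross $\Lambda_{j-1}$ at rest, perform the $j$-th rigid
permutation in the gap, and cross $\Lambda_j$ at rest. Each wire
follows one line in each of these $R$ generations.

\smallskip\noindent\emph{Junctions.} Each wire $e$ receives one
square in each layer $\Lambda_j$, parallel to the first and last
axes. Denote its hub by $\phi^j_e$. The one or two lines followed by
the wire in this layer lie in the plane of the square, within
distance $u^2$ of its center. Join the square to each of these lines
by $u$ terms $\eta_zy_z$, at ports $z$ whose heights are spaced by
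$u^{11}$. Give these terms the coupling $\beta'$ defined by
$m_*\tanh\beta'=\tanh\beta$.

In $\Lambda_0$, the squares of the wires $(i,A)$ are superposed on
the corner square of the $i$-th cell. Each of them has one more port,
joined to its contact $s_e$ with coupling $\beta'$. In $\Lambda_R$,
the squares of the wires with the same $A$ are superposed. Each of
them has one more port, at a common point. The product of these ports
is a term, whose coupling $J'_A$ is defined by
\begin{equation*}
(m_*^2\tanh\beta)^{|A|}\,\tanh J'_A\;=\;\tanh J_A\;.
\end{equation*}
By \eqref{param}, $|J'_A|\le K+1$.

We still have to choose the heights of these objects. A single
square, a group of superposed squares, or a cell with its superposed
squares, lies within distance $12u^{24}$ of the center of one of its
wire squares. Put this center on the line of that wire, with first
coordinate $x$, say. In the intermediate layers use the line of the
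older generation. Let $\rho=32u^{24}$, and place the center at height
$(\frac12+(x\bmod\rho))\rho$ in the layer. Since $\rho^2\le L$, the
objects fit in the layer, and they are disjoint.

Each point of $\bb Z^d$ now carries a bounded number of spins, and
all terms have bounded diameter and bounded coupling. Dilate the
lattice by a constant factor to give each spin its own site. Fill the
rest of the box with spins which enter no term, and count them as
part of the network. This defines $\mu$.

\smallskip\noindent\emph{Proof of {\rm (a)}.} Fix the cells, and pass
to the star model of the network. After summation over the ports,
each ribbon with its hubs is a cable with coupling $\beta$. Let
$c^j_e=\phi^{j-1}_e\phi^j_e$, and let $c_A$ be the product of the
$c^j_e$ over $1\le j\le R$ and over the wires $e=(i,A)$. In the
variables $(\phi^0,c)$, the weight of the hubs is proportional to
\begin{multline}
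\label{hublaw}
\prod_{\text{cables}}Z_\beta(c)\ \prod_{e=(i,A)}\big(1+s_e\phi^0_e
\tanh\beta\big)\\
\times\ \prod_{A}\Big(1+m_*^{|A|}\tanh J'_A\;c_A\prod_{i\in
A}\phi^0_{(i,A)}\Big)\;.
\end{multline}
Each cable has its own function $Z_\beta$, evaluated at its own $w/2$
variables $c^j_e$. Summation over $\phi^0$ gives a constant multiple
of
\begin{equation}
\label{claw}
\prod_{\text{cables}}Z_\beta(c)\ \prod_A(1+t_A\,s_A\,c_A)\;.
\end{equation}
Since $|t_A|\le\tanh(K+1)$, the flip of one variable $c^j_e$ changes
the second product by a factor at most $e^{2(K+1)}$. There are at
most $RL^{d-1}$ cables. By Proposition \ref{cable} and by the choice
of $\beta$, the sum of \eqref{claw} over $c$ exceeds its value at
$c=\mb 1$ by a factor at most $(1+L^{-d})^{RL^{d-1}}=1+o(1)$. This
proves (a).

\smallskip\noindent\emph{Proof of {\rm (b)}.} Given the hubs, the
star model is a product of ribbons, with their ports, and of systems
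of bounded size. Order the sites of a ribbon by height. By Lemma
\ref{cut}, its Poincar\'e constant is at most $e^{Cu}$. In view of
Lemma \ref{hubs}, it is enough to consider the law \eqref{hublaw}.

The flip of a hub changes this law by a factor at most $e^{Cu}$. The
flip of one of the variables $(\phi^0,c)$ consists of at most $R+1$
flips of hubs. The change of variables therefore multiplies the
Dirichlet form by at most $e^{Cu}$. Given $c$, the law of $\phi^0$ is
a product of systems of at most $q$ spins with bounded couplings. By
Lemma \ref{red}, we are left with the law $p$ of $c$, which is
proportional to \eqref{claw}.

List the variables cable by cable, and let $k\le CL^{d-1}$ be their
number. Let $c^{(i)}$ be obtained from $c$ by setting the first $i$
of them to $1$. If $c$ has law $p$, the law of $c^{(i)}$ is at most
$2e^{Cuw}p$. Indeed, in the sum over the possible values of $c$, the
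cables which have been entirely reset contribute a factor at most
$2$, as in the proof of (a). The cable which has been partly reset
contributes at most $(1+e^{Cu})^w$. Hence,
\begin{equation*}
\Var_p\,g\;\le\;p\big[\{g(c)-g(\mb 1)\}^2\big]\;\le\;
k\sum_{i=1}^kp\big[(\nabla_ig)^2(c^{(i)})\big]\;\le\;
e^{Cu^2}\,\mc D_p(g)\;. \qedhere
\end{equation*}
\end{proof}

\section{Proof of the main theorems}
\label{sec5}

\subsection*{Proof of Theorem \ref{main}}

Let $u$ be the least power of two for which $L=u^{50}$ satisfies
$L^{d-1}\ge4q^2N$. Let $\mu=\mu_N$ be the system given by Proposition
\ref{network} for $\pi=\pi_N$. Let $\theta_N=\theta$ be the
Poincar\'e constant of the cell, so that $\log\theta\le
CN^{24/50}\le\sqrt N$. Take $\gamma=1/(100d)$, so that
$N^\gamma=o(u)$.

Denote by $h_i$, $\Psi_i$ the functions of Proposition \ref{cell} on
the $i$-th cell, and set
\begin{equation*}
\Psi=\Psi_N=(\Psi_1,\dots,\Psi_N)\;,\qquad
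\ms E^\sigma_N=\{h_i=\sigma_i\text{ for all }i\}\;.
\end{equation*}
A cell is joined to the rest of the system by at most $q$ bounded
terms. Hence:
\begin{equation}
\label{tilt}
\begin{gathered}
\text{given the spins outside a cell, the density of its law}\\
\text{with respect to $\nu$ lies between $C^{-1}$ and $C$.}
\end{gathered}
\end{equation}
The theorem follows from the next three lemmas.

\begin{lemma}
\label{weights}
Let $\omega_i$ be one of the functions $\mb 1\{h_i=\sigma_i\}$, $\mb
1\{\Psi_i=\sigma_i\}$ or $(1+\sigma_ih_i)/2$. Then
$\mu[\prod_i\omega_i]=(1+o(1))\,\pi(\sigma)$, uniformly in $\sigma$.
\end{lemma}

\begin{proof}
By Proposition \ref{network}(a), the law of the cells is
proportional, up to a factor $1+o(1)$, to $\nu^{\otimes
N}\prod_A(1+t_As_A)$. By Proposition \ref{cell}(a) and (c), the
$\nu$-integral of $\omega_i$ over the configurations with given
contacts $s_e$ is $(1+O(e^{-u}))\frac12\prod_e\frac12(1+m_*\sigma_is_e)$.
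Since $Ne^{-u}\to0$, the $\mu$-integral of $\prod_i\omega_i$ over the
configurations with given contacts is, up to a factor $1+o(1)$,
proportional to
\begin{equation}
\label{joint}
\prod_A(1+t_As_A)\ \prod_{i}\ \prod_{e\text{ contact of cell }i}
(1+m_*\sigma_is_e)\;.
\end{equation}
The sum over the contacts is a multiple of
$\prod_A(1+\sigma_A\tanh J_A)$, hence of $\pi(\sigma)$. The constant
is the same for the three choices of $\omega_i$, and for the second
choice the sum over $\sigma$ is $1$.
\end{proof}

This proves ({\bf U1}). The next lemma expresses thermalization.

\begin{lemma}
\label{fast}
For all $f$, we have $\mu[\Var_\mu(f\,|\,\Psi)]\le
e^{-u}\theta\,\mc D_\mu(f)$.
\end{lemma}

\begin{proof}
Let $f_1$ be the conditional expectation of $f$ given the cells. By
Proposition \ref{network}(b) and Lemma \ref{red},
\begin{equation}
\label{f1}
\mu[(f-f_1)^2]+\mc D(f_1)\;\le\;e^{Cu^{16}}\mc D(f)\;.
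\end{equation}

Let $f_2$ be the conditional expectation of $f_1$ given $\Psi$ and
the contacts $s$. Given $(\Psi,s)$, the cells are independent. The
conditional variance of $f_1$ is thus bounded by the sum over $i$ of
the mean variances in the $i$-th cell. In the $i$-th summand we may
drop the conditioning on the contacts of that cell, as this only
increases its mean. By \eqref{tilt} and Proposition \ref{cell}(b),
\begin{equation}
\label{f2}
\mu[(f_1-f_2)^2]\;\le\;Ce^{-u^{17}}\theta\,\mc D(f_1)\;.
\end{equation}

By \eqref{joint}, the law of $s$ given $\Psi$ is within a bounded
factor of a product of systems of at most $q$ spins with bounded
couplings. Therefore,
\begin{equation*}
\mu[\Var(f_2\,|\,\Psi)]\;\le\;C\sum_e\mu\big[\{f_2(\Psi,s^e)-
f_2(\Psi,s)\}^2\big]\;.
\end{equation*}
By Proposition \ref{cell}(a), the flip of a contact changes $\Psi_i$
with $\nu$-probability at most $e^{-u}+4/\theta$. Given $(\Psi,s)$,
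it thus leaves $\Psi$ unchanged with probability at least $1/2$.
Regarding now $f_2$ as a function of the spins, the summand is at
most
\begin{equation*}
2\,\mu[(\nabla_ef_2)^2]\;\le\;C\mu[(\nabla_ef_1)^2]+C\mu[(f_1-f_2)^2]\;.
\end{equation*}
Sum over the $qN$ contacts, and use \eqref{f1}, \eqref{f2} and
$\theta\ge e^{u^{18}}$. We obtain the lemma with
$Ne^{Cu^{16}-u^{17}}$ in place of $e^{-u}$.
\end{proof}

For $F:S_N\to\bb R$, define
\begin{equation*}
TF\;=\;\sum_{\sigma\in S_N}F(\sigma)\prod_{i=1}^N\frac{1+\sigma_ih_i}2\;,
\end{equation*}
so that $TF=F(\sigma)$ on $\ms E^\sigma_N$.

\begin{lemma}
\label{forms}
For all $F:S_N\to\bb R$ and all $f$,
\begin{align}
\theta\,\mc D_\mu(TF)\;&\le\;C\,\mc D_\pi(F)\;,\label{up}\\
\mc D_\pi(F)\;&\le\;C\theta\,\mc D_\mu(f)+CN\,
\mu\big[(f-F\circ\Psi)^2\,\mb 1_{\ms E_N}\big]\;.\label{down}
\end{align}
\end{lemma}

\begin{proof}
Let $x$ be a spin of the $i$-th cell. Then $\nabla_xTF$ is the
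product of $\nabla_xh_i$ and $T(\partial_iF)$, where
$\partial_iF=-\sigma_i\nabla_iF/2$. The function $T(\partial_iF)$ does
not depend on the $i$-th cell. By \eqref{tilt} and Proposition
\ref{cell}(a), this cell contributes at most
$C\theta^{-1}\mu[(T\partial_iF)^2]$ to $\mc D_\mu(TF)$. By Jensen's
inequality and Lemma \ref{weights}, this is at most
$C\theta^{-1}\pi[(\nabla_iF)^2]$. This proves \eqref{up}.

Let $\eta$ have law $\mu$, and obtain $\eta'$ by resampling the
$i$-th cell given the rest. By \eqref{tilt}, Proposition \ref{cell}
and Lemma \ref{weights}, the event $\{\eta\in\ms E^\sigma_N,\,
\eta'\in\ms E^{\sigma^i}_N\}$ has probability at least
$c\,\pi(\sigma)$. Hence,
\begin{equation*}
c\,\pi[(\nabla_iF)^2]\;\le\;3\,\mb E\big[\{f(\eta)-f(\eta')\}^2\big]
+6\,\mu\big[(f-F\circ\Psi)^2\,\mb 1_{\ms E_N}\big]\;.
\end{equation*}
By \eqref{tilt}, the first term on the right is at most
$C\theta\sum_x\mu[(\nabla_xf)^2]$, where $x$ runs over the $i$-th
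cell. Summation over $i$ gives \eqref{down}.
\end{proof}

We turn to the remaining assertions. Below, $\|\cdot\|$ is the norm
of $L^2(\mu)$, and we pass freely from $\mc D$ to $D$.

\smallskip\noindent\emph{Proof of {\rm ({\bf U2})}.} By ({\bf U1}),
$\|TF\|^2\ge\pi[F^2]/2$. By \eqref{up} and the min-max principle,
$\theta\lambda_k(\mu)\le C\lambda_k(\pi)\le CN$ for $k\le2^N$.

Conversely, suppose that $\theta\lambda_k(\mu)\le e^{u/2}$. Let $f$
be in the span of the first $k$ eigenfunctions, and define $F$ by
$F\circ\Psi=\mu(f\,|\,\Psi)$. By Lemma \ref{fast} and ({\bf U1}),
$\pi[F^2]\ge\|f\|^2/2$. By \eqref{down} and Lemma \ref{fast},
$D_\pi(F)\le C\theta\lambda_k(\mu)\|f\|^2$. The linear map $f\mapsto
F$ is thus injective, so that $k\le2^N$, and $\lambda_k(\pi)\le
C\theta\lambda_k(\mu)$. This proves both parts of ({\bf U2}).

\smallskip\noindent\emph{Proof of {\rm ({\bf U3})}.} If $F$ is
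admissible for $\Cap_\pi(\ms A,\ms B)$, then $TF$ is admissible for
the capacity between the corresponding wells, and \eqref{up} gives
one inequality. Conversely, let $f$ be admissible for the latter
capacity. Set $F=1$ on $\ms A$, $F=0$ on $\ms B$, and
$F(\sigma)=\mu(f\,|\,\Psi=\sigma)$ elsewhere. The last expectation in
\eqref{down} is at most $\mu[\Var(f\,|\,\Psi)]$, and Lemma \ref{fast}
gives the other inequality.

\smallskip\noindent\emph{Proof of {\rm ({\bf U4})}.} Let $I(t)$ be
the conditional mutual information between $\eta_{-t}$ and $\eta_0$
given $\Psi(\eta_0)$. By the Markov property, it is nonincreasing in
$t$. Let $f^\xi_t$ be the density, with respect to $\mu$, of the law
at time $t$ of the process started from $\xi$. Then
\begin{equation*}
I(t)\;=\;\sum_\xi\mu(\xi)\,\mu\big[\Ent_\mu(f^\xi_t\,|\,\Psi)\big]\;.
\end{equation*}
We use two facts from \cite{ds}. For a positive probability $p$ on a
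finite set, $\Ent_p(g^2)\le\{2+\log(1/\min p)\}\Var_p\,g$. Also, the
entropy of $f^\xi_t$ decreases at rate at least
$4D_\mu((f^\xi_t)^{1/2})$. Since $\min\mu\ge e^{-CL^d}$, these facts
and Lemma \ref{fast} yield
\begin{equation*}
s\,I(s)\;\le\;\int_0^\infty I(t)\,dt\;\le\;CL^{2d}e^{-u}\theta\;.
\end{equation*}
The relative entropy of the law of $(Y_j)$ with respect to the Markov
chain of the statement is the sum over $j$ of the mutual information
between $Y_{j+1}$ and $(Y_0,\dots,Y_{j-1})$ given $Y_j$. By the data
processing inequality, each summand is at most $I(s)$. The sum is at
most $CL^{2d}e^{2N^\gamma-u}=o(1)$. The first assertion follows from
Pinsker's inequality.

For the second one, let $P_s$ be the semigroup. The expectation in
({\bf U4}) is $2Q(F\circ\Psi)$, where $Q(f)=\mu[f\,(f-P_sf)]$. The
function $\sqrt Q$ is a seminorm, and
$Q(f)\le\min\{\|f\|^2,sD_\mu(f)\}$.

Let $G\circ\Psi=\mu(TF\,|\,\Psi)$. By Lemma \ref{fast} and
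\eqref{up}, $\|TF-G\circ\Psi\|^2\le Ce^{-u}D_\pi(F)$. Since
$TF=F\circ\Psi$ on $\ms E_N$, ({\bf U1}) gives the same bound for
$\|(F-G)\circ\Psi\|^2$, and hence for $\|TF-F\circ\Psi\|^2$. Thus,
\begin{equation*}
Q(F\circ\Psi)\;\le\;2sD_\mu(TF)+Ce^{-u}D_\pi(F)\;\le\;
C\,\frac s\theta\,D_\pi(F)\;.
\end{equation*}
Conversely, let $f=P_s(F\circ\Psi)$. By the spectral theorem, both
$sD_\mu(f)$ and $\|f-F\circ\Psi\|^2$ are at most $Q(F\circ\Psi)$. By
\eqref{down}, $D_\pi(F)\le C(\theta/s+N)\,Q(F\circ\Psi)$. Since
$N\le\theta/s$, the theorem is proved. \qed

\subsection*{Proof of Proposition \ref{upper}}

The first bound is Lemma \ref{cut} with the lexicographic order. For
the second one, let $r<\ell\le L$, and let $W$ be the set of sites
which have a coordinate congruent to one of $1,\dots,r$ modulo
$\ell$. Then $|W|\le CL^d/\ell$. Given the spins of $W$, the measure
is a product over boxes of side less than $\ell$. By Lemma \ref{cut},
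\begin{equation*}
\mu[\Var(f\,|\,\eta_x,\,x\in W)]\;\le\;e^{C_1\ell^{d-1}}D_\mu(f)\;.
\end{equation*}
If $k>2^{|W|}$, the span of the first $k$ eigenfunctions contains a
nonzero function whose conditional expectation vanishes. Hence
$\lambda_k\ge e^{-C_1\ell^{d-1}}$.

Take $\ell=\lfloor(C_1^{-1}\log\theta)^{1/(d-1)}\rfloor$, with $C_1$
at least the constant of the first bound. If $\ell\le r$ the
assertion is trivial, and if $\ell>L$ we have $\mc N_\mu(\theta)=1$.
\qed

\subsection*{Proof of Corollary \ref{cor}}

Choose $N$ even with $2\log\theta<N\le3\log\theta$, and apply Theorem
\ref{main} to Example \ref{ex2}. By \eqref{code}, $\mu_N$ has
$2^{N/2}$ eigenvalues below $e^{-N}$. If $c$ is small, $L_N\le L$.
Place $\lfloor L/L_N\rfloor^d$ independent copies of $\mu_N$ in the
box. The eigenvalues of a product are the sums of those of the
factors, and $L^de^{-N}<1/\theta$. Therefore,
\begin{equation*}
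\log\mc N_\mu(\theta)\;\ge\;cN\,\lfloor L/L_N\rfloor^d\;\ge\;
c\,L^dN^{-1/(d-1)}\;. \qquad\qed
\end{equation*}

\section{Two Poincar\'e inequalities}
\label{sec6}

We used repeatedly that the Poincar\'e constant of a product is the
largest of the constants of its factors, and that fixing some spins
of a spin system produces a spin system. The first lemma is the usual
cut-width bound; see, for instance, \cite{bkmp}.

\begin{lemma}
\label{cut}
Let $\mu$ be a spin system on $\{1,\dots,k\}$. Suppose that, for each
$j$, the sum of $|J_A|$ over the sets $A$ which meet both
$\{1,\dots,j\}$ and its complement is at most $b$. Then the
Poincar\'e constant of $\mu$ is at most $ke^{4b}$.
\end{lemma}

\begin{proof}
Let $\eta$, $\xi$ be independent with law $\mu$. Obtain
$(\zeta_j,\zeta'_j)$ from $(\eta,\xi)$ by exchanging the first $j$
spins. This map is a bijection, and $\mu(\eta)\mu(\xi)\le
e^{4b}\mu(\zeta_j)\mu(\zeta'_j)$. The law of $\zeta_j$ is thus at
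most $e^{4b}\mu$. By the Schwarz inequality,
\begin{equation*}
2\Var_\mu f\;=\;\mb E\big[\{f(\eta)-f(\xi)\}^2\big]\;\le\;
k\sum_{j=1}^k\mb E\big[(\nabla_jf)^2(\zeta_j)\big]\;\le\;
ke^{4b}\,\mc D_\mu(f)\;. \qedhere
\end{equation*}
\end{proof}

\begin{lemma}
\label{red}
Let $p$ be a positive probability on $\{-1,1\}^V$ such that
$p(\eta^x)\le B\,p(\eta)$ for all $x$ and $\eta$. Let $W\subseteq V$,
and suppose that all conditional laws given the spins of $W$ have
Poincar\'e constant at most $\tau$. If $g$ is the conditional
expectation of $f$ given these spins, then
\begin{equation*}
p[(f-g)^2]\;\le\;\tau\,\mc D_p(f)\;,\qquad
\mc D_p(g)\;\le\;2B^2(1+\tau|W|)\,\mc D_p(f)\;.
\end{equation*}
\end{lemma}

\begin{proof}
The first bound is the hypothesis. Let $\zeta$ be the restriction of
$\eta$ to $W$, and let $x\in W$. The ratio
$\varrho(\eta)=p(\eta^x|\zeta^x)/p(\eta|\zeta)$ is at most $B^2$, and
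has conditional mean $1$ given $\zeta$. Moreover,
\begin{equation*}
g(\zeta^x)-g(\zeta)\;=\;p\big[\varrho\,(\nabla_xf+f-g)\,\big|\,\zeta\big]\;.
\end{equation*}
By Jensen's inequality, $p[(\nabla_xg)^2]\le2B^2\{p[(\nabla_xf)^2]+
p[(f-g)^2]\}$. It remains to sum over $x\in W$.
\end{proof}

\end{document}
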